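# Undetermined games on partial orders: a short proof and a corrected size bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Fuchino, Koppelberg and Shelah on the game $G_\kappa(A)$. There are always undetermined trees and Boolean algebras, and there is an undetermined linear order exactly when $\kappa^{<\kappa}>\kappa$. The original paper also asserts that all three examples can have size $\kappa^+$. We prove this for Boolean algebras. For trees and linear orders we show that it is consistently false, relative to large cardinals, and that $\kappa^{++}$ always suffices.

## 1. Introduction

Throughout, $\kappa$ is a regular uncountable cardinal, and *small* means of size less than $\kappa$. For a partial order $A$, a set $R\subseteq A$ and $a\in A$, put
$$R{\downarrow}a=\{x\in R:x\le a\},\qquad R{\uparrow}a=\{x\in R:x\ge a\}.$$
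Write $R\le_\kappa A$ if every $R{\downarrow}a$ has a small cofinal subset and every $R{\uparrow}a$ has a small coinitial subset.

The game $G_\kappa(A)$ has $\kappa$ rounds. In each round, first Player I and then Player II adds a small subset of $A$ to what has been played so far. The *outcome* $R$ is the set of all elements played, and II wins iff $R\le_\kappa A$. We call $A$ *undetermined* if neither player has a winning strategy. If $|A|\le\kappa$, then II wins by playing all of $A$.

**Previous results.** The game was introduced in [2], and studied further in [4], in connection with the Freese–Nation property. Fuchino, Koppelberg and Shelah [3] state Theorem A below with all examples of size $\kappa^+$. (References to [3] are to its arXiv version.) They define an ideal from chains of elementary submodels and apply Ulam's theorem to it to build a tree of height $\kappa+1$. They then convert that tree into a linear order and a Boolean algebra. I know of no other proof. Their argument for the tree has a gap, described in Section 6.

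**Results.** A *ladder* on an ordinal $\gamma$ is a strictly increasing cofinal map $\kappa\to\gamma$. For regular $\theta>\kappa$, consider the following instance of Shelah's approachability.

> $(*)_\theta$: There are sets $P_\alpha\subseteq{}^{<\kappa}\theta$ of size less than $\theta$, for $\alpha<\theta$, and a stationary $E\subseteq\theta$, such that each $\gamma\in E$ has a ladder $\eta_\gamma$ whose proper initial segments all lie in $\bigcup_{\alpha<\gamma}P_\alpha$.

**Theorem A.** *Let $\theta=\kappa^+$ if $(*)_{\kappa^+}$ holds, as it does when $\kappa^{<\kappa}\le\kappa^+$. Otherwise let $\theta=\kappa^{++}$.*

1. *There is an undetermined Boolean algebra of size $\kappa^+$.*
2. *There is an undetermined tree of height $\kappa+1$ and size at most $\theta$.*
3. *If $\kappa^{<\kappa}>\kappa$, there is an undetermined linear order of size at most $\theta$. If $\kappa^{<\kappa}=\kappa$, then I has a winning strategy on every linear order of size greater than $\kappa$.*
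4. *The following are equivalent:*
   - *$\kappa^{<\kappa}=\kappa$;*
   - *every linear order of size greater than $\kappa$ has a strictly monotone $\kappa$-sequence;*
   - *every linear order is determined.*

The only departure from the statement in [3] is $\theta$ in place of $\kappa^+$. The next theorem shows that a change is necessary.

**Theorem B.**

1. *If there is an undetermined tree of height $\kappa+1$ and size $\kappa^+$, then $(*)_{\kappa^+}$ holds.*
2. *Relative to two supercompact cardinals, it is consistent that, for $\kappa=\omega_1$, we have $\kappa^{<\kappa}>\kappa$ and all trees and linear orders of size $\kappa^+$ are determined.*

By B(1), Theorem A gives the conclusions of [3], sizes included, for every $\kappa$ at which they are all true. By B(2), the general bound $\kappa^{++}$ cannot be lowered.

**What is new.** The corrected bound and Theorem B appear to be new. The proof of Theorem A, in Sections 2–5, is self-contained and simplifies [3] in three ways.

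- Elementary submodels, the ideal and the appeal to Ulam's theorem are replaced by one observation: a player can run $\kappa$ strategies at once.
- The Boolean algebra is built directly, without a tree. One gluing argument replaces the normal forms and the separation analysis.
- The case analysis for the linear order is replaced by one decomposition into blocks.

Several ingredients are borrowed. Filters defined by games go back to Kueker [6]; see [7] for uncountable length. Lemma 2 adapts the classical Ulam–Tarski argument that $2^\kappa$ carries no two-valued measure of additivity $\kappa^+$ [11]. Lemma 3 is due to Shelah (see [10]). Ladder graphs come from [5], and algebras of graphs from [1]. The tree of ladders, its doubling into a linear order, and the gap-filling idea in Section 5 are from [3].

## 2. Two lemmas on strategies

The moves of the game make sense on any set $X$. Call a property of subsets of $X$ *enforceable on $X$* if some player has a strategy all of whose outcomes have the property.

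**Lemma 1.**

(a) *An enforceable property can be enforced by either player. For $A\subseteq X$, a property $\varphi$ is enforceable on $A$ iff "$R\cap A$ has $\varphi$" is enforceable on $X$.*

(b) *For each small $x\subseteq X$, let $\Phi(x)$ be a set of at most $\kappa$ enforceable properties, with $\Phi(x)\subseteq\Phi(y)$ whenever $x\subseteq y$. Then it is enforceable that $R$ has every property in $\Phi(x)$ for every small $x\subseteq R$.*

*Proof.* Let $\sigma$ be a strategy, for either player, on a set $Y$. A player in a game on a set $Z$ can *run* $\sigma$ from any round on, by keeping an auxiliary play on $Y$. At each of his turns he does the following.

- If $\sigma$'s opponent is due to move, he lets that opponent add all elements of $Y$ played so far in the real game.
- He lets $\sigma$ move, and copies into the real game all elements of $Z$ played so far in the auxiliary one.

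The two outcomes agree on $Y\cap Z$. This proves (a).

For (b), fix an injection $\pi:\kappa\times\kappa\to\kappa$ with $\pi(i,\xi)>i$. Let $x_i$ be the set played by the end of round $i$. In round $\pi(i,\xi)$, start running a strategy for the $\xi$-th member of $\Phi(x_i)$, if there is one. Fewer than $\kappa$ strategies are running in any round, so the moves are small. Finally, every small subset of $R$ lies in some $x_i$. ∎

By (a), we may work on one set $X$ containing all the objects under discussion. We say that an enforceable property holds *almost surely* (a.s.). Thus II has a winning strategy on $A$ iff $R\cap A\le_\kappa A$ holds a.s., and I has one iff its negation holds a.s.

We use the following consequences of (b).

- **(F1)** A conjunction of at most $\kappa$ almost sure properties is almost sure. In particular, some $R$ satisfies it.
- **(F2)** If $\varphi_a$ holds a.s. for each $a\in X$, then a.s. $\varphi_a$ holds for all $a\in R$.
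- **(F3)** Suppose $f(u)\subseteq X$ has size at most $\kappa$ for each finite $u\subseteq X$. Then a.s. $f(u)\subseteq R$ for all finite $u\subseteq R$.
- **(F4)** For any club $C\subseteq\kappa^+$, a.s. $R\cap\kappa^+$ is an ordinal of cofinality $\kappa$ belonging to $C$.

For (F4), use (F3) to make $R\cap\kappa^+$ an ordinal. At the same time, add in each round a member of $C$ above all members of $\kappa^+$ played so far.

**Lemma 2.** *Let $\theta\le 2^\kappa$ be a cardinal. For each $R$, let $D(R)\subseteq\theta\setminus R$ be a set of limit points of $R\cap\theta$. Suppose that "$D(R)=\emptyset$" is not almost sure. Then for some $S\subseteq\theta$, neither "$D(R)\cap S=\emptyset$" nor its negation is almost sure.*

*Proof.* Suppose there is no such $S$. Then there is a least $\beta\le\theta$ such that a.s. $D(R)\cap\beta\ne\emptyset$. For each $\alpha<\beta$, a.s. $D(R)\cap\alpha=\emptyset$. By (F2), a.s. this holds for all $\alpha\in R\cap\beta$. Between any two points of $D(R)$ lies a point of $R$. Hence a.s. $D(R)\cap\beta$ consists of a single point $\gamma_R$.

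Since $|\beta|\le2^\kappa$, there are sets $S_\xi\subseteq\beta$, for $\xi<\kappa$, that separate the points of $\beta$. For each $\xi$, the truth value of "$\gamma_R\in S_\xi$" is a.s. constant. By (F1), $\gamma_R$ is a.s. equal to one fixed $\gamma$. But a.s. $\gamma\in R$, whereas $\gamma_R\notin R$. ∎

## 3. Boolean algebras

Put $\lambda=\kappa^+$. By (F4), a.s. $\delta=R\cap\lambda$ is an ordinal of cofinality $\kappa$. Apply Lemma 2 with $D(R)=\{\delta\}$ in this case and $D(R)=\emptyset$ otherwise. We obtain a set $S\subseteq\lambda$, which we may take to consist of ordinals of cofinality $\kappa$, such that neither "$\delta\in S$" nor "$\delta\notin S$" is almost sure.

For $\gamma\in S$, let $c_\gamma$ be the range of a ladder on $\gamma$. Make $\lambda$ a graph by joining each $\gamma\in S$ to the members of $c_\gamma$. Let $K$ be the set of finite independent sets of this graph.

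A finite $F\subseteq\lambda$ *supports* $b\subseteq K$ if, for $p\in K$, whether $p\in b$ depends only on $p\cap F$. For $Z\subseteq\lambda$, let $B_Z$ be the algebra of subsets of $K$ with a finite support included in $Z$. Put $B=B_\lambda$.

Each $F$ supports finitely many sets. It follows that $|B|=\lambda$ and that $B_Z$ is small when $Z$ is small. By (F3), a.s. $R\cap B=B_\delta$. So Theorem A(1) follows from the next claim.

**Claim.** *For $\delta<\lambda$ of cofinality $\kappa$, we have $B_\delta\le_\kappa B$ iff $\delta\notin S$.*

*Proof.* Taking complements, it suffices to consider the sets $B_\delta{\uparrow}b$.

Suppose $\delta\in S$, and let $b=\{p\in K:\delta\in p\}$. Given a small family in $B_\delta{\uparrow}b$, fix supports in $\delta$ for its members, and pick $\alpha\in c_\delta$ outside all these supports. Each member of the family has $\{\delta\}$ as an element, and hence also $\{\alpha\}$. So none lies below $\{p\in K:\alpha\notin p\}$, which belongs to $B_\delta{\uparrow}b$. The family is therefore not coinitial.

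Suppose $\delta\notin S$, and let $F$ support $b\in B$. The set
$$Z=(F\cap\delta)\cup\bigcup\{c_\gamma\cap\delta:\gamma\in F\cap S,\ \gamma>\delta\}$$
is small. We show that $B_Z{\uparrow}b$ is coinitial in $B_\delta{\uparrow}b$.

Let $b\subseteq a\in B_\delta$. Choose a finite support $G$ of $a$ with $F\cap\delta\subseteq G\subseteq\delta$. Put $H=G\cap Z$ and
$$a'=\{p\in K: p\cap H=q\cap H\text{ for some }q\in b\}.$$
Then $b\subseteq a'\in B_Z$. To see that $a'\subseteq a$, take $p\in a'$ with witness $q$, and let
$$r=(p\cap G)\cup\bigl(q\cap(F\setminus\delta)\bigr).$$
An edge between these two parts would have its lower end in $p\cap H\subseteq q$, and so both ends in $q$. Thus $r\in K$. Since $F\cap\delta\subseteq H$, we have $r\cap F=q\cap F$, so $r\in b\subseteq a$. Since $r\cap G=p\cap G$, also $p\in a$. ∎

## 4. Trees

**Lemma 3** (Shelah). *If $\kappa^{<\kappa}\le\kappa^+$, then $(*)_{\kappa^+}$ holds. The statement $(*)_{\kappa^{++}}$ always holds.*

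*Proof.* In the first case, enumerate ${}^{<\kappa}(\kappa^+)$ as $(s_\alpha)_{\alpha<\kappa^+}$ and let $P_\alpha=\{s_\alpha\}$. Given a club $C$, choose $\eta(i)\in C$ recursively for $i<\kappa$, above all earlier values and above the index of $\eta{\restriction}i$. Then $\eta$ is a ladder of the required kind on a point of $C$.

For the second statement, write each $\alpha<\kappa^{++}$ as a continuous increasing union $\bigcup_{\nu<\kappa^+}a^\alpha_\nu$ of sets of size at most $\kappa$. For $\alpha<\gamma$, we have $a^\gamma_\nu\cap\alpha=a^\alpha_\nu$ for club many $\nu$. Let $e^\alpha_\nu$ be the increasing enumeration of $a^\alpha_\nu$. Fix a ladder $\ell_\rho$ on each $\rho<\kappa^+$ of cofinality $\kappa$. Let $P_\alpha$ consist of all the compositions $e^\alpha_\nu\circ(\ell_\rho{\restriction}i)$ that are defined, where $\nu,\rho<\kappa^+$ and $i<\kappa$. Then $|P_\alpha|\le\kappa^+$.

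Let $\gamma<\kappa^{++}$ have cofinality $\kappa$, and take a cofinal $c\subseteq\gamma$ of size $\kappa$. Choose $\nu$ such that $c\subseteq a^\gamma_\nu$ and $a^\gamma_\nu\cap\alpha=a^\alpha_\nu$ for all $\alpha\in c$. Let $\rho$ be the order type of $a^\gamma_\nu$. Then $\eta=e^\gamma_\nu\circ\ell_\rho$ is a ladder on $\gamma$, and $\eta{\restriction}i\in P_\alpha$ whenever $\eta(i)<\alpha\in c$. ∎

Let $\theta$ be as in Theorem A. By Lemma 3, $(*)_\theta$ holds and
$$\theta\le\max(\kappa^+,\kappa^{<\kappa})\le2^\kappa. \tag{1}$$
Fix witnesses $P_\alpha$, $E$, $\eta_\gamma$ to $(*)_\theta$, and put
$$D(R)=\{\gamma\in E\setminus R:\ \eta_\gamma{\restriction}i\in R\text{ and }\eta_\gamma(i)\in R\text{ for all }i<\kappa\}.$$

We check that no strategy $\sigma$ for II enforces $D(R)=\emptyset$. For $s\in{}^{j}\theta$ with $j\le\kappa$, let $R_s$ be the set played in the first $j$ rounds when II follows $\sigma$ and I adds the two elements $s{\restriction}i$ and $s(i)$ in round $i$. This set is small if $j<\kappa$. So club many $\gamma<\theta$ satisfy
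$$R_s\cap\theta\subseteq\gamma\quad\text{for all }s\in\bigcup_{\alpha<\gamma}P_\alpha.$$
Take such a $\gamma$ in $E$. The outcome $R=R_{\eta_\gamma}=\bigcup_{i<\kappa}R_{\eta_\gamma\restriction i}$ omits $\gamma$, so $\gamma\in D(R)$.

Lemma 2 now gives a set $S$, which we may intersect with $E$. Let
$$T=\{\eta_\gamma{\restriction}i:\gamma\in S,\ i\le\kappa\},$$
ordered by extension. This tree has height $\kappa+1$ and size at most $\theta$. By (F3), a.s. the following hold:

- $Y=R\cap T$ is closed under initial segments;
- all values of members of $Y$ lie in $R$;
- for $\gamma\in S$, we have $\gamma\in R$ iff $\eta_\gamma\in R$.

Consider such an $R$. Only points $t\in T\setminus Y$ can witness a failure of $Y\le_\kappa T$. For such $t$, let $j(t)\le\kappa$ be the least $i$ with $t{\restriction}i\notin Y$. Then $Y{\uparrow}t$ is empty and $Y{\downarrow}t$ has order type $j(t)$. Therefore
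$$Y\le_\kappa T\iff j(t)<\kappa\text{ for all }t\in T\setminus Y\iff D(R)\cap S=\emptyset. \tag{2}$$
By the choice of $S$, the tree $T$ is undetermined. This proves Theorem A(2).

## 5. Linear orders

**The case $\kappa^{<\kappa}>\kappa$.** We have $\kappa^{<\kappa}=\sup_{\mu<\kappa}\kappa\cdot2^\mu$. Since $\theta$ is a successor cardinal, (1) gives $\mu<\kappa$ with $\theta\le2^\mu$.

In a lexicographically monotone $\kappa$-sequence from ${}^\mu2$, each coordinate is eventually constant, by induction on the coordinate. By regularity, the sequence itself is eventually constant. Hence $\theta$ carries a linear order $\prec$ with no strictly monotone $\kappa$-sequence. Add endpoints $\pm\infty$ to this order. Every subset of it has small cofinality and coinitiality.

For $t$ in the tree $T$ of Section 4, let $t^-$ and $t^+$ be $t$ followed by $-\infty$ and $+\infty$, respectively. For $Y\subseteq T$, put $L_Y=\{t^-,t^+:t\in Y\}$. Order $L=L_T$ lexicographically, using $\prec$. Almost surely $R$ is as in Section 4 and $R\cap L=L_Y$, where $Y=R\cap T$.

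Let $d=t^\pm$ with $t\notin Y$. Partition $L_Y{\downarrow}d$ into blocks $Q_i$ according to the first coordinate $i$ at which a point differs from $d$. The blocks increase with $i$. If $Q_i\neq\emptyset$, then $t{\restriction}i\in Y$, that is, $i<j(t)$. Conversely, for $i<j(t)$ the block $Q_i$ has the nonempty cofinal subset
$$\{(t{\restriction}i)^-\}\ \cup\ \{s^+: s=(t{\restriction}i)^\frown\langle\xi\rangle\in Y,\ \xi\prec t(i)\}.$$
This subset is ordered by the $i$-th coordinate, so it has small cofinality.

It follows that $L_Y{\downarrow}d$ has small cofinality iff $j(t)<\kappa$. Symmetrically, $L_Y{\uparrow}d$ has small coinitiality iff $j(t)<\kappa$. By (2), $L_Y\le_\kappa L$ iff $D(R)\cap S=\emptyset$. So $L$ is undetermined.

**The case $\kappa^{<\kappa}=\kappa$.** Let $L$ be a linear order with $|L|>\kappa$, and play on $L$. For small $U,V\subseteq L$, choose a point $m(U,V)$ strictly above $U$ and strictly below $V$, if there is one. A small set has at most $\kappa$ subsets. So by Lemma 1(b), a.s. $R$ contains every chosen point $m(U,V)$ with $U,V\subseteq R$.

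Take such an outcome $R$ and any $d\in L\setminus R$. Suppose that $U$ were small and cofinal in $R{\downarrow}d$, and $V$ small and coinitial in $R{\uparrow}d$. Then $m(U,V)$ would exist and belong to $R$, yet lie on neither side of $d$. Hence $R\not\le_\kappa L$, and I has a winning strategy. Moreover, a linear order without a small cofinal (coinitial) subset contains a strictly increasing (decreasing) $\kappa$-sequence. So $L$ contains one or the other.

These two cases prove parts (3) and (4), and complete the proof of Theorem A. ∎

## 6. Why $\kappa^+$ does not always suffice

This section is not needed for Theorem A.

### The gap in the original argument

The tree in [3, §5] consists of the initial segments of arbitrary cofinal maps $f_\gamma:\kappa\to\gamma$, for $\gamma\in S$. The proof of [3, Proposition 6(a)] needs, for a suitable $\delta$, every proper initial segment of $f_\delta$ to be an initial segment of some $f_\gamma$ with $\gamma<\delta$.

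This can fail. If $\kappa^{<\kappa}>\kappa$, take $\mu<\kappa$ with $2^\mu>\kappa$, and make the restrictions $f_\gamma{\restriction}\mu$ distinct members of ${}^\mu2$. Then II wins for every $S$, by closing the outcome under initial segments and under $f_\gamma{\restriction}\mu\mapsto f_\gamma$.

### Proof of Theorem B(1)

Suppose $(*)_{\kappa^+}$ fails. Let $T$ be a tree of height $\kappa+1$ with underlying set $\kappa^+$, and play on this set. We show that $T$ is determined.

For a node $t$, let $t_i$ be its predecessor at level $i$. Define a sequence $s_t$, whose length is the height of $t$, by letting $s_t(i)$ be the least ordinal that is at least $t_i$ and exceeds all earlier values. Put $P_t=\{s_t\}$ if $t$ has height less than $\kappa$, and $P_t=\emptyset$ otherwise. Since $(*)_{\kappa^+}$ fails, there is a club $C$ such that no $\delta\in C$ has a ladder with all proper initial segments in $\bigcup_{t<\delta}P_t$.

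For $\alpha<\kappa^+$, let $N_\alpha$ be the set of nodes of height $\kappa$ whose predecessors all belong to $\alpha$. If some $N_\alpha$ has size $\kappa^+$, then I wins by playing all of $\alpha$, because the outcome must omit a node of $N_\alpha$.

Otherwise, a.s. $R$ is an ordinal $\delta\in C$ of cofinality $\kappa$ that is downward closed in $T$ and includes $N_\alpha$ for all $\alpha<\delta$. Suppose $R\not\le_\kappa T$. Then some node $t\notin\delta$ of height $\kappa$ has all its predecessors in $\delta$. They are unbounded in $\delta$, since $t\notin N_\alpha$ for $\alpha<\delta$. So $s_t$ is a ladder on $\delta$, and $s_t{\restriction}i=s_{t_i}\in P_{t_i}$ for all $i<\kappa$. This contradicts $\delta\in C$. Thus II has a winning strategy. ∎

For $\kappa=\omega_1$, the statement $(*)_{\omega_2}$ puts a stationary set of ordinals of cofinality $\omega_1$ into the approachability ideal $I[\omega_2]$. Mitchell [8] proved it consistent that there is no such set, starting from a cardinal $\mu$ that is $\mu^+$-Mahlo. To cover trees of all heights, and linear orders, we use a stronger consistency result.

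### Proof of Theorem B(2)

A model $M$ is *$\omega_1$-guessing* if the following holds. Whenever $b\subseteq M$ is included in a member of $M$, and $b\cap z\in M$ for all countable $z\in M$, there is $g\in M$ with $g\cap M=b$.

Mohammadpour and Veličković [9] proved the following principle, $\mathrm{GM}^+(\omega_3,\omega_1)$, consistent relative to two supercompact cardinals.

> For all sufficiently large regular $\chi$, stationarily many $N\prec H(\chi)$ of size $\omega_2$ are unions of increasing chains $(M_\xi)_{\xi<\omega_2}$ of $\omega_1$-guessing models of size $\omega_1$, continuous at ordinals of cofinality $\omega_1$.

Assume this principle, and let $\kappa=\omega_1$. Let $A$ be a tree or linear order with underlying set $\omega_2$, on which I has no winning strategy. We show that II has one. First note two facts.

(i) *$A$ has no strictly monotone $\omega_2$-sequence* (compare [3, Example 1]). Suppose $(a_\xi)_{\xi<\omega_2}$ is increasing. Almost surely $R$ is an ordinal $\delta$ of cofinality $\omega_1$ containing $a_\xi$ for all $\xi<\delta$, and each point of $R$ below some $a_\xi$ is below one with $\xi<\delta$. Then $R{\downarrow}a_\delta$ has cofinality $\omega_1$, so I wins. The decreasing case is symmetric.

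(ii) *If $A$ is a tree, no chain of uncountable cofinality is the predecessor set of $\omega_2$ nodes.* Such a chain has size $\omega_1$ by (i), and I would win by playing all of it.

Take $N=\bigcup_\xi M_\xi$ as in the principle, with $A\in N$ and $\omega_2\subseteq N$. For club many $\delta$, the union $\bigcup_{\xi<\delta}M_\xi$ is elementary in $N$, includes $\omega_1\cup\{A\}$, and meets $\omega_2$ in $\delta$. By (F4), a.s. $R=M\cap A$ for an $\omega_1$-guessing $M\prec H(\chi)$ with $\omega_1\cup\{A\}\subseteq M$. Every member of $M$ of size at most $\omega_1$ is then a subset of $M$.

Suppose that $d\in A\setminus R$ witnesses $R\not\le_\kappa A$. If $A$ is a tree, then $R$ is downward closed by (i), so $R{\uparrow}d=\emptyset$. If $A$ is linear, we may reverse the order. In either case we may assume that $b=R{\downarrow}d$ is a chain of uncountable cofinality.

For countable $z\in M$, choose an upper bound $s\in b$ for $b\cap z$. Then
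$$b\cap z=\{x\in z\cap A:x\le s\}\in M.$$
So $b=g\cap M$ for some $g\in M$. By elementarity, $g$ is a downward closed chain in $A$. By (i), it has a cofinal subset of size at most $\omega_1$, which we may take in $M$. Thus $b$ is cofinal in $g$, and $d$ belongs to the set $U\in M$ of strict upper bounds of $g$.

The set $U$ has a coinitial subset of size at most $\omega_1$. For a linear order this follows from (i). For a tree it follows from (ii), since the minimal elements of $U$ have predecessor set $g$. Taking such a subset in $M$, we find $u\in U\cap M$ with $u\le d$. But then $u\in b\subseteq g$, which is absurd.

Hence a.s. $R\le_\kappa A$, and II has a winning strategy. Finally, $\kappa^{<\kappa}>\kappa$ holds here, since otherwise Theorem A(2) would give an undetermined tree of size $\omega_2$. ∎

## References

1. M. Bell, *The space of complete subgraphs of a graph*, Comment. Math. Univ. Carolin. 23 (1982), 525–536.
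2. S. Fuchino, S. Koppelberg, S. Shelah, *Partial orderings with the weak Freese–Nation property*, Ann. Pure Appl. Logic 80 (1996), 35–54.
3. S. Fuchino, S. Koppelberg, S. Shelah, *A game on partial orderings*, Topology Appl. 74 (1996), 141–148; arXiv:math/9505212.
4. S. Fuchino, L. Soukup, *More set-theory around the weak Freese–Nation property*, Fund. Math. 154 (1997), 159–176.
5. A. Hajnal, A. Máté, *Set mappings, partitions, and chromatic numbers*, in: Logic Colloquium '73, North-Holland, 1975, 347–379.
6. D. W. Kueker, *Countable approximations and Löwenheim–Skolem theorems*, Ann. Math. Logic 11 (1977), 57–103.
7. P. Matet, *Ideals on $P_\kappa(\lambda)$ associated with games of uncountable length*, Arch. Math. Logic 54 (2015), 291–328.
8. W. J. Mitchell, *$I[\omega_2]$ can be the nonstationary ideal on $\mathrm{Cof}(\omega_1)$*, Trans. Amer. Math. Soc. 361 (2009), 561–601.
9. R. Mohammadpour, B. Veličković, *Guessing models and the approachability ideal*, J. Math. Log. 21 (2021), 2150003; arXiv:1802.10125.
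10. S. Shelah, *Reflecting stationary sets and successors of singular cardinals*, Arch. Math. Logic 31 (1991), 25–53.
11. S. Ulam, *Zur Masstheorie in der allgemeinen Mengenlehre*, Fund. Math. 16 (1930), 140–150.
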